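\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{qtn}{Question}
\newtheorem*{rem}{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbf H}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\conj}{\overline}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
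\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Free quotients of congruence lattices in $\SU(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $d>2^{14}$ be square free with $d\equiv 23\pmod{24}$. We prove that no congruence subgroup of the Picard modular group $\SU(2,1;\mc O_d)$ maps onto a nonabelian free group, although the first Betti numbers of these subgroups are unbounded. The associated Picard modular surfaces have no pencil of genus at least two, at any level. The same holds for all but finitely many square free $d$ if the level at $2$ and $3$ is at worst Iwahori.
\end{abstract}

\section{Introduction}\label{intro}

A lattice can fail Property (FA) mildly, by mapping onto $\Z$, or drastically, by mapping onto the free group $F_2$. It is called \emph{large} if a subgroup of finite index does the latter. In low-dimensional real hyperbolic geometry the two go together. Every lattice in $\PSL(2;\R)$ is large. So is every Bianchi group $\PSL(2;\mc O_d)$, where $\mc O_d$ is the ring of integers of $\Q(\sqrt{-d})$, and for all but finitely many $d$ the Bianchi group itself maps onto $F_2$ \cite{GrS,MOS}.

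Much less is known for $\SU(2,1)$. Stover \cite{St} showed that $\SU(2,1;\mc O_3)$ has Property (FA), as $\PSL(2;\mc O_3)$ does, and asked how far the parallel between Picard modular groups and Bianchi groups extends. There is good evidence in its favor. For every $d$, the congruence subgroups of $\SU(2,1;\mc O_d)$ have unbounded first Betti number \cite{Shi,DR}. For $d=1,3$ the Picard modular groups are large, being commensurable with Deligne--Mostow lattices that map onto hyperbolic triangle groups (see \cite{DM,Der} for such maps). Whether largeness is typical of complex hyperbolic lattices or peculiar to such examples is an open problem; see \cite[Sec.~3]{Fis}. We show that for congruence subgroups the parallel breaks down.

\begin{thm}\label{main}
Let $d>2^{14}$ be square free with $d\equiv 23\pmod{24}$. Then no congruence subgroup of $\SU(2,1;\mc O_d)$ maps onto a nonabelian free group.
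\end{thm}

In terms of trees, the underlying graph of any graph of groups decomposition of such a lattice has at most one cycle, however large the first Betti number of the lattice may be. The congruence on $d$ says that $2$ and $3$ split in $\Q(\sqrt{-d})$, and it can be traded for a condition on the level at those two primes.

\begin{thm}\label{general}
Let $E$ be an imaginary quadratic field whose class group has exponent not dividing $12$, and let $\Gam<\SU(2,1;E)$ be a congruence lattice. For each $p\in\{2,3\}$ that does not split in $E$, assume that the level of $\Gam$ contains an Iwahori subgroup at $p$. Then $\Gam$ does not map onto $F_2$.

If $\Gam$ is also neat and $X$ is the toroidal compactification of $\Hy^2_\C/\Gam$, then $X$ has no nonconstant map to a curve of genus at least two, and any two linearly independent holomorphic $1$-forms on $X$ have nonzero wedge product.
\end{thm}

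The hypothesis on the class group excludes only finitely many fields. Indeed, if the exponent divides $12$, then genus theory and the bound on $3$-torsion in \cite{EV} give class number $O(d^{1/3+\epsilon})$, contrary to Siegel's theorem for large $d$. Since Theorem \ref{main} puts no restriction on the level, it passes to higher dimensions.

\begin{cor}\label{higher}
Let $d$ be as in Theorem \ref{main} and $n\geq 2$. No congruence lattice in $\SU(n,1)$ defined by a Hermitian form over $\Q(\sqrt{-d})$ maps onto $F_2$.
\end{cor}

As in \cite{St}, we turn a splitting into a map to a curve and then rule out that map using automorphic forms. There the lattices are of the second type and the obstruction is that the Picard number is one. Here we must instead show that a \emph{given} wedge product of $1$-forms is nonzero. The closest earlier results, due to Clozel \cite{Cl} and Venkataramana \cite{Ve}, make such a product nonzero after one factor is moved by a Hecke translation, which does not exclude pencils. We rely on the description of $1$-forms as theta series by Gelbart and Rogawski \cite{GR}, and on the fact that a product of theta series is a theta series, which was exploited for ball quotients in \cite{BMM,St2}.

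The argument runs as follows. By the Rallis inner product formula, a vanishing wedge product gives a linear relation whose terms are indexed by the lines in a positive definite Hermitian plane. We test this relation against a Fourier--Jacobi coefficient of one form of maximal height and a degenerate coefficient of the other. The product formula then removes all but one term. Galois conjugation of the first coefficient is used to prevent $p$-adic cancellation, and this fails only for $p=2,3$.

We do not treat noncongruence subgroups. Nor do we exclude pencils over hyperbolic orbifolds of genus zero or one, so the question in \cite{St} of which Picard modular groups have Property (FA) is not settled here. Our results suggest the following.

\begin{qtn}
Do only finitely many commensurability classes in $\SU(2,1)$ contain a congruence lattice that maps onto $F_2$?
\end{qtn}

\section{Preliminaries}\label{prelims}

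Fix $E=\Q(\sqrt{-d})\subset\C$. We write $\A$ and $\A_f$ for the ad\`eles and finite ad\`eles of $\Q$. For a finite set $S$ of primes, $\Q_S=\prod_{p\in S}\Q_p$, and $W_S=W\otimes_\Q\Q_S$ for a vector space $W$. The norm one torus of $E$ is denoted by $T$.

\subsection{Picard modular surfaces}

Let $V=E^3$ with the Hermitian form $z_1\conj w_3+z_2\conj w_2+z_3\conj w_1$, let $V_0$ be the second coordinate axis, and let $G=\SU(V)$. A \emph{congruence lattice} is a group $\Gam=G(\Q)\cap K$, where the \emph{level} $K$ is a compact open subgroup of $G(\A_f)$.

For $\Gam$ neat, the toroidal compactification $X$ is a smooth projective surface, and $\pi_1(X)$ is obtained from $\Gam$ by killing the centers of the cusp subgroups. A cusp subgroup is nilpotent and its center has finite image in its abelianization. Hence every homomorphism from $\Gam$ to a free group or to $\C$ factors through $\pi_1(X)$. These facts, and the following standard lemma, hold in every dimension $n\geq2$.

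\begin{lem}\label{pencil}
If $\Gam$ maps onto $F_2$, or if $X$ has two linearly independent holomorphic $1$-forms with zero wedge product, then $X$ maps onto a curve of genus at least two.
\end{lem}

\begin{proof}
The second case is the Castelnuovo--de Franchis theorem. In the first case we obtain independent classes $u_1,u_2\in H^1(X,\R)$ with $u_1\cup u_2=0$, and their $(1,0)$-parts satisfy $\om_1\wedge\om_2=0$. If $\om_2=c\,\om_1$, then $c\notin\R$ and $u_1\cup u_2=(\conj c-c)[\om_1\wedge\conj\om_1]\neq0$. So $\om_1$ and $\om_2$ are independent.
\end{proof}

Passing to the limit over neat congruence lattices, we have
\begin{equation}
\varinjlim H^1(\Gam,\C)=\mc H\oplus\conj{\mc H},\qquad \mc H=\varinjlim H^0(X,\Omega^1).
\end{equation}
The left side is a smooth representation of $G(\A_f)$ defined over $\Q$. Thus $\Aut(\C)$ acts on it semilinearly, commuting with $G(\A_f)$.

\subsection{Weil representations}

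General references are \cite{MVW,Ku,GR}. By a \emph{line} or a \emph{plane} we mean a positive definite Hermitian space $(W,h)$ over $E$ of dimension one or two, equipped with a lattice, and we abbreviate $h(x,x)$ to $h(x)$. Fix a nontrivial character $\psi$ of $\A/\Q$ and a unitary Hecke character $\mu$ of $E$ extending the quadratic character of $E/\Q$. These determine the Weil representation of $\U(V)(\A)\times\U(W)(\A)$, where $\mu$ gives the splitting over $\U(W)$ and $\mu^{\dim W}$ the splitting over $\U(V)$.

Let $\mc S_W=\bigotimes'_p\mc S_{W,p}$ be its finite part and put $\mc S_{W,S}=\bigotimes_{p\in S}\mc S_{W,p}$. When all data are unramified outside $S$, we regard $\mc S_{W,S}$ as a subspace of $\mc S_W$ by tensoring with the spherical vectors. The construction is functorial for isometries of $W$, and $\mc S_{L\oplus L'}=\mc S_L\otimes\mc S_{L'}$.

We use the mixed model
\begin{equation}
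\mc S_{W,S}=C_c^\infty(W_S,\mc R_{W,S}),
\end{equation}
where $\mc R_{W,S}$ is the Weil representation of $\U(V_0)(\Q_S)\times\U(W)(\Q_S)$. The invariant inner product on $\mc S_{W,S}$ is the integral of the one on $\mc R_{W,S}$. Let $Z=\{z(b)\}$ be the center of the upper triangular unipotent subgroup of $G$, suitably parametrized. Then
\begin{equation}\label{mixed}
(g\Phi)(x)=g\bigl(\Phi(g^{-1}x)\bigr),\qquad (z(b)\Phi)(x)=\psi(b\,h(x))\,\Phi(x)
\end{equation}
for $g\in\U(W)(\Q_S)$ and $b\in\Q_S$. The group $\U(V_0)$ acts on the values of $\Phi$. For $r\in\Q_S^\times$, the element $\diag(r,1,r^{-1})$ acts by dilating $x$, up to a character of $r$. If $p$ splits, then $\mc R_{W,p}=C_c^\infty(\Q_p^{\dim W})$, with the unitarily normalized linear action of $\U(W)(\Q_p)=\GL(\dim W;\Q_p)$ twisted by a unitary character.

\subsection{One-forms as theta series}

For a line $L$, the Fock model at infinity is a polynomial ring $\C[z_1,z_2,z_3]$. With the appropriate sign of $\psi$, theta series built from the span of $z_1,z_2$ are holomorphic $1$-forms \cite[Chap.~VIII]{BW}. This gives a $G(\A_f)$-equivariant map $\theta_L:\mc S_L\lra\mc H$. The circle $T(\R)=\U(L)(\R)$ acts on that span by a character $\tau$, which has weight $\pm3/2$ once the twist by $\mu$ is removed.

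For a plane $W$, the Fock vector $z_1z_2'-z_2z_1'$ transforms under $\U(W)(\R)$ by $\tau\circ\det$, which we also call $\tau$. Together with $\Phi\in\mc S_W$ it defines a theta kernel $\Theta_\Phi(u,g)$ on $\U(V)(\A)\times\U(W)(\A)$. The restriction of $\Theta_\Phi(\,\cdot\,,1)$ to $G(\A)$ is a holomorphic $2$-form $\theta_W(\Phi)$. Multiplying theta series, we find for every isometry $j:L\oplus L'\to W$ that
\begin{equation}\label{product}
\theta_L(\phi)\wedge\theta_{L'}(\phi')=\tau(j)\,\theta_W\bigl(j(\phi\otimes\phi')\bigr).
\end{equation}
Here $\tau(j)$ is the scalar of modulus one by which $j$ compares the Fock vectors, so $\tau(\gam j)=\tau(\gam)\tau(j)$ for $\gam\in\U(W)(\Q)$.

Call a character $\chi$ of $T(\A_f)$ \emph{admissible} if $\chi(\gam)\tau(\gam)=1$ for all $\gam\in T(\Q)$. Let $\mc S_{L,\chi}=\bigotimes'\mc S_{L,\chi,p}$ be the largest quotient of $\mc S_L$ on which $T(\A_f)$ acts by $\chi$. It is either zero or an irreducible representation of $\U(V)(\A_f)$. The next theorem combines Rogawski's classification \cite{Ro} with the theorem of Gelbart and Rogawski \cite[Sec.~3]{GR} that the relevant representations are Weil representations; see also \cite{MR} and \cite[Secs.~2--3]{DR}.

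\begin{thm}\label{GR}
The maps $\theta_L$ induce an isomorphism of $G(\A_f)$-modules
\begin{equation}
\mc H=\bigoplus_\chi\mc H_\chi,\qquad \mc H_\chi\cong\bigoplus_L\mc S_{L,\chi},
\end{equation}
under which $\theta_L$ is the sum of the quotient maps. Here $\chi$ runs over admissible characters and $L$ over isometry classes of lines.

For almost all split primes $l=\mf l\conj{\mf l}$, the Satake parameter of $\mc H_\chi$ is $\diag(l^2,l,\nu_\chi(\mf l))\in\PGL(3;\C)$. Here $\nu_\chi$ is an algebraic Hecke character of $E$ which determines $\chi$, and $\nu_\chi((\alpha))/\alpha^3$ is a root of unity for all $\alpha$ prime to the conductor.
\end{thm}

The references work with $\U(V)$. No two of these representations, equal or not, differ by a nontrivial twist, so nothing is lost on restriction to $G$; compare Lemma \ref{separate}.

The first assertion of the next lemma reflects the complex multiplication of the Albanese variety found by Murty and Ramakrishnan \cite{MR}.

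\begin{lem}\label{galois}
Each $\sig\in\Aut(\C/E)$ preserves $\mc H$, and maps a nonzero summand $\mc H_\chi$ onto the summand $\mc H_{\sig\chi}$ with $\nu_{\sig\chi}=\sig\circ\nu_\chi$. If the exponent of the class group does not divide $12$, then the orbit of $\chi$ under $\Aut(\C/\Q^{\rm ab})$ has at least three elements.
\end{lem}

\begin{proof}
The Satake isomorphism for $\SL(3)$ is defined over $\Q$, so $\sig\mc H_\chi$ has parameters $\diag(l^2,l,\sig\nu_\chi(\mf l))$. Since $|\sig\nu_\chi(\mf l)|=l^{3/2}$, the last entry is determined by the conjugacy class. Some power of it generates a power of $\mf l$, whereas for a summand of $\conj{\mc H}$ it would generate a power of $\conj{\mf l}$. This proves the first assertion.

Suppose that the orbit has at most two elements, and let $\mf l$ be a split prime not dividing the conductor. A power of $\nu_\chi(\mf l)$ lies in $E$, so $\Aut(\C/\Q^{\rm ab})$ acts on $\nu_\chi(\mf l)$ by a character, which has order at most two. Thus $y=\nu_\chi(\mf l)^2$ lies in $\Q^{\rm ab}$. For $\sig\in\Gal(\Q^{\rm ab}/E)$, the numbers $c_\sig=\sig(y)/y$ are $N$-th roots of unity for some fixed $N$. If $\kappa\in\Gal(\Q^{\rm ab}/E)$ acts on $N$-th roots of unity by the power $k$, then $\sig\kappa=\kappa\sig$ gives $\sig(c_\kappa)/c_\kappa=c_\sig^{k-1}$, so $y^{k-1}/c_\kappa\in E$.

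The only roots of unity in $E$ are $\pm1$, so the greatest common divisor of all the integers $k-1$ divides $2$. Hence $y^2$ is a root of unity times an element of $E$, and that element generates $\mf l^{12}$. Every ideal class contains such primes $\mf l$, so the exponent divides $12$.
\end{proof}

\section{Vanishing wedge products}\label{wedge}

Let $W$ be a plane, and let $S$ be a finite set of primes outside which all data are unramified. Let $K^S\subset\U(W)(\A_f^S)$ be the stabilizer of the lattice, and let $\Delta$ consist of the elements of $\U(W)(\Q)$ whose image lies in $K^S$. The goal of this section is the following.

\begin{prop}\label{relation}
Suppose that $\sum_{W'}\theta_{W'}(\Phi_{W'})=0$, where the sum is over finitely many pairwise nonisometric planes including $W$, and that $\Phi=\Phi_W$ lies in $\mc S_{W,S}$. Let $x\in W_S$ with $h(x)\in\Q_S^\times$, and let $\xi\in\mc R_{W,S}$. Then
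\begin{equation}\label{poincare}
P(g)=\sum_{\gam\in\Delta}\tau(\gam)\,\bigl\langle(g^{-1}\gam\Phi)(x),\xi\bigr\rangle,\qquad g\in\U(W)(\Q_S),
\end{equation}
converges absolutely, and $P(gs)=P(g)$ for all $s\in\SU(W)(\Q_S)$.
\end{prop}

We first recall some facts on the theta lift from $\U(W)$ to $\U(V)$. For an automorphic form $f$ on the anisotropic group $\U(W)$, put
\begin{equation}
\theta(\Phi,f)(u)=\int_{\U(W)(\Q)\backslash\U(W)(\A)}\Theta_\Phi(u,g)\conj{f(g)}\,dg.
\end{equation}
Only automorphic representations $\pi$ with $\pi_\infty=\tau$ contribute. In the normalization where this character is $\det^{3/2}$, the Fock model for $\U(V_0)\times\U(W)$ contains only the types $\mathrm{Sym}^k\otimes\det^{1/2}$. So $\pi$ has zero lift to $\U(V_0)$, and its lift to $\U(V)$ is cuspidal by the tower property.

Let $\Pi$ be the base change of $\pi$ to $\GL(2)$ over $E$ \cite[Chap.~11]{Ro}, twisted by $\mu^{-1}$. It has infinitesimal character $\pm(2,1)$, so \emph{no isobaric summand of $\Pi$ is a character of finite order}. If $\pi$ is infinite dimensional, then $\Pi$ is cuspidal or a sum of two unitary Hecke characters. In that case $L^S(1,\Pi)$ is finite and nonzero \cite{JS1}.

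We need the following case of the Rallis inner product formula, due to Gan, Qiu and Takeda \cite[Theorem 1.3]{GQT}.

\begin{thm}\label{rallis}
Let $\pi$ be infinite dimensional with $\pi_\infty=\tau$. There is a constant $c_\pi\neq0$ such that
\begin{equation}
\bigl\langle\theta(\Phi,f),\theta(\Psi,f')\bigr\rangle=c_\pi\int_{\U(W)(\Q_S)}\langle g\Phi,\Psi\rangle\,\conj{\langle gf,f'\rangle}\,dg
\end{equation}
for all $K^S$-fixed $f,f'\in\pi$ and all $\Phi,\Psi\in\mc S_{W,S}$ for which $g\mapsto\langle g\Phi,\Psi\rangle$ is integrable.
\end{thm}

Up to a nonzero factor, $c_\pi$ is $L^S(1,\Pi)$ times the archimedean integral, and the latter is the integral of a positive constant over a compact group. By polarization the formula holds on the whole $\pi$-isotypic space.

Let $K_\Phi\supset K^S$ be a compact open subgroup of $\U(W)(\A_f)$ fixing $\Phi$. The function $\Theta_\Phi(u,\,\cdot\,)$ lies in the finite dimensional space of $K_\Phi$-fixed automorphic forms of type $\tau$. In the $\pi$-isotypic part of this space, let $f_\pi$ be the vector representing evaluation at $1$. Then
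\begin{equation}
\Theta_\Phi(u,1)=\sum_\pi\theta(\Phi,f_\pi)(u).
\end{equation}

\begin{lem}\label{separate}
Under the hypothesis of Proposition \ref{relation}, $\theta(\Phi,f_\pi)=0$ on $\U(V)(\A)$ for every $\pi$.
\end{lem}

\begin{proof}
Decompose each $\Theta_{\Phi_{W'}}(\,\cdot\,,1)$ as above. This gives cusp forms $F_{W',\pi'}$ on $\U(V)(\A)$ whose sum $F$ vanishes on $G(\A)$. By Howe duality (see \cite{GT,Min}), $F_{W',\pi'}$ generates a multiple of the irreducible representation $\theta(\pi')=\bigotimes\theta(\pi'_v)$. Up to a twist and a duality independent of $(W',\pi')$, its base change agrees with $\Pi'\boxplus1$ at almost all places.

Suppose that $F_{W',\pi'}\cdot(\eta\circ\det)$ is not orthogonal to $F_{W'',\pi''}$, where $\eta$ is an automorphic character of $T$. Comparing central characters gives $\eta_\infty=1$, so the base change $\tilde\eta$ has finite order. By \cite{JS2},
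\begin{equation}
(\tilde\eta\otimes\Pi')\boxplus\tilde\eta\cong\Pi''\boxplus1,
\end{equation}
after inverting $\eta$ if necessary. Since $\Pi''$ has no summand of finite order, $\eta=1$, and so $\theta(\pi')\cong\theta(\pi'')$. At a nonsplit prime, the conservation relation \cite{SZ} prevents a representation of $\U(V)(\Q_p)$ from occurring with both two-dimensional Hermitian spaces. Therefore $W'\cong W''$, and Howe duality gives $\pi'\cong\pi''$.

It follows that the integral of $|F|^2$ over a fiber of the determinant, as a function on $T(\Q)\backslash T(\A)$, has no nontrivial Fourier coefficients. So it is constant, and it equals a positive multiple of $\sum\|F_{W',\pi'}\|^2$. It vanishes at $1$, so every $F_{W',\pi'}$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relation}]
Put $D(g)=\langle(g\Phi)(x),\xi\rangle$. The group $\SU(W)(\Q_S)$ acts simply transitively on the sphere $h=h(x)$. By \eqref{mixed}, $D$ is therefore supported on products $yk$, where $y$ fixes $x$ and $k$ lies in a compact subset of $\SU(W)(\Q_S)$. Moreover, $D(yk)=\langle y((k\Phi)(x)),\xi\rangle$, and only finitely many vectors $(k\Phi)(x)$ occur. The stabilizer of $x$ is compact at nonsplit primes. At a split prime it is $\Q_p^\times$, and its matrix coefficients on $\mc R_{W,p}$ are $O(\min(|y|,|y|^{-1})^{1/2})$. Thus $D$ is integrable.

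Extend $D$ to $\U(W)(\A_f)$ by the characteristic function of $K^S$. Then $P$ extends to $\U(W)(\A_f)$ as $\sum\tau(\gam)D(g^{-1}\gam)$, summed over $\U(W)(\Q)$. Since $D$ is integrable and right $K_\Phi$-invariant, this series converges absolutely to a continuous function. So it suffices to prove the invariance after averaging $P$ on the right over a small compact open subgroup $K'\subset\SU(W)(\Q_S)$.

This averaging replaces $D(g)$ by $\int_{K'}\langle(g\Phi)(kx),k\xi\rangle\,dk$. All the $g\Phi$ are invariant under dilation by one small compact open subgroup $R\subset\Q_S^\times$. The map $(r,k)\mapsto rkx$ identifies $R\times K'$ with an open subset of $W_S$, and preserves Haar measure up to a constant. Define $\Psi(rkx)=k\xi$, and $\Psi=0$ elsewhere. Then $\Psi\in\mc S_{W,S}$, and we are reduced to the case $D(g)=\langle g\Phi,\Psi\rangle$.

Let $\pi$ be infinite dimensional with $\pi_\infty=\tau$, and let $f$ be a $K^S$-fixed vector in its isotypic space. The vector $f^\sharp=\int D(g)\,g^{-1}f\,dg$ is fixed by $K_\Phi$. Unfolding, we get
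\begin{equation}
\int_{\U(W)(\Q)\backslash\U(W)(\A_f)}Pf=f^\sharp(1)=\langle f^\sharp,f_\pi\rangle=\int_{\U(W)(\Q_S)}\langle g\Phi,\Psi\rangle\conj{\langle gf_\pi,f\rangle}\,dg.
\end{equation}
This is zero by Theorem \ref{rallis} and Lemma \ref{separate}. Hence $P$ is a linear combination of automorphic characters, and these are trivial on $\SU(W)(\A_f)$ by strong approximation.
\end{proof}

\begin{rem}
We cannot conclude that $P=0$. When $\pi$ is a character, $L(1,\Pi)$ has a central Hecke $L$-value as a factor, and this may vanish. The hypothesis on the class group is used to get around these terms.
\end{rem}

\section{The proofs of Theorems \ref{main} and \ref{general}}\label{proofs}

Let $E$ and $\Gam$ be as in Theorem \ref{general}. Adding level at a large prime, we may assume that $\Gam$ is neat. By Lemma \ref{pencil}, it is enough to rule out a surjection $\varpi:X\to C$ onto a curve of genus at least two. Suppose that one exists, and put
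\begin{equation}
\mc A=\varpi^*H^0(C,\Omega^1)=\mc H\cap\varpi^*H^1(C,\C).
\end{equation}
Then $\dim\mc A\geq2$, all wedge products on $\mc A$ vanish, and $\mc A$ is stable under $\Aut(\C/E)$ by Lemma \ref{galois}. Every $G(\A_f)$-translate of $\mc A$ has the same three properties.

By Theorem \ref{GR}, there are a finite set $\mc L$ of pairwise nonisometric lines and a finite set $S$ of primes such that every $\om\in\mc A$ can be written as
\begin{equation}
\om=\sum_{L\in\mc L}\theta_L(\phi_L),\qquad\phi_L\in\mc S_{L,S}.
\end{equation}
We choose the $\phi_L$ to depend linearly on $\om$. Enlarge $S$ so that it contains the primes dividing $6d$, all data are unramified outside $S$, and the following hold.
\begin{enumerate}
\item Whenever two of the planes $L\oplus L'$, with $L,L'\in\mc L$, are isometric, some isometry between them matches their lattices outside $S$.
\item $T(\A_f)=T(\Q)\,T(\Q_S)\prod_{p\notin S}T(\Z_p)$.
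\end{enumerate}
Let $T_S\subset T(\Q)$ be the group of $S$-units. From now on $\chi$ denotes an admissible character unramified outside $S$. By the second condition, these correspond bijectively to the characters of $T(\Q_S)$ that restrict to $\tau^{-1}$ on $T_S$.

\subsection{Fourier--Jacobi coefficients}

Let $L\in\mc L$, $\xi\in\mc R_{L,S}$ and $x\in L_S$, where at each split prime either $x_p=0$ or $h(x_p)\neq0$. For $\om\in\mc A$ and $t\in T(\Q_S)$, set
\begin{equation}
A_{x,\xi}(t,\om)=\sum_{\gam\in T_S}\tau(\gam)\bigl\langle(t^{-1}\gam\phi_L)(x),\xi\bigr\rangle,
\end{equation}
\begin{equation}\label{functional}
\lam_{x,\xi,\chi}(\om)=\int_{T_S\backslash T(\Q_S)}A_{x,\xi}(t,\om)\chi(t)\,dt=\int_{T(\Q_S)}\bigl\langle(t^{-1}\phi_L)(x),\xi\bigr\rangle\chi(t)\,dt.
\end{equation}
These converge absolutely. Indeed, at a split prime the last integrand has compact support if $h(x_p)\neq0$, and it is $O(\min(|t|,|t|^{-1})^{1/2})$ if $x_p=0$. The last integral depends only on the image of $\phi_L$ in $\mc S_{L,\chi}$.

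For $m\in\Q_S^\times$, let $\mc H_\chi[m]$ be the largest quotient of $\mc H_\chi$ on which $z(b)$ acts by $\psi(mb)$ for all $b\in\Q_S$. Let $c_{m,\chi}:\mc A\to\mc H_\chi[m]$ be the natural map. For $\sig\in\Aut(\C/E)$, let $u_\sig\in\prod_{p\in S}\Z_p^\times$ be the value of the cyclotomic character. Since $\sig(\psi(mb))=\psi(u_\sig mb)$, we have
\begin{equation}\label{twist}
\ker c_{u_\sig m,\sig\chi}=\sig(\ker c_{m,\chi}).
\end{equation}

\begin{lem}\label{coefficients}
Let $\om\in\mc A$ and $m\in\Q_S^\times$.
\begin{enumerate}
\item $c_{m,\chi}(\om)=0$ if and only if $\lam_{x,\xi,\chi}(\om)=0$ for all $L$, all $\xi$, and all $x\in L_S$ with $h(x)=m$.
\item If $c_{m,\chi}(\om)=0$ for all $\chi$, then $\sum_{\gam\in T_S}\tau(\gam)(\gam\phi_L)(x)=0$ whenever $h(x)=m$.
\item If $\om\neq0$, then $c_{m',\chi}(\om)\neq0$ for some $m'\in\Q_S^\times$ and some $\chi$.
\end{enumerate}
\end{lem}

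\begin{proof}
By \eqref{mixed}, the quotient of $\mc S_{L,S}$ on which $Z$ acts by $\psi(mb)$ is given by restricting functions to the set $h=m$. If this set is nonempty, $T(\Q_S)$ acts simply transitively on it. So the $\chi$-coinvariants of that quotient are identified with $\mc R_{L,S}$ by $\phi\mapsto\int(t^{-1}\phi)(x)\chi(t)\,dt$. This gives (1), and (2) follows by Fourier inversion on the compact group $T_S\backslash T(\Q_S)$.

For (3), recall that a smooth vector which dies in all the nontrivially twisted coinvariants of $Z(\Q_p)$ is fixed by $Z(\Q_p)$, and hence by $G(\Q_p)$. By strong approximation, $\mc H$ has no nonzero $G(\Q_p)$-fixed vector. So each local factor of a nonzero $\mc S_{L,\chi}$ embeds in the product of its nontrivially twisted coinvariants. The same then holds for the tensor product over $S$.
\end{proof}

We now select two coefficients. The one chosen first, which will go with the second factor of the wedge product, is as degenerate as possible.

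\begin{lem}\label{second}
After translating $\mc A$ by an element of $G(\Q_S)$, there are $L_2\in\mc L$ and a nonzero functional $\lam_2=\lam_{x_2,\xi_2,\chi_2}$ on $\mc A$, with $x_2\in L_{2,S}$, such that $x_{2,p}=0$ for $p=2$, for $p=3$, and for every split $p\in S$.
\end{lem}

\begin{proof}
Choose $\om\in\mc A$ with a nonzero component in some $\mc S_{L,\chi}$. For $\xi$ a pure tensor, the last integral in \eqref{functional} is a tensor product of functionals on the $\mc S_{L,\chi,p}$. We claim that each factor can be made nonzero, with $x_p=0$ where required.

At a split prime, take $x_p=0$ and let $\phi(0)=\xi_p$ be the characteristic function of a small neighborhood of $1\in\Q_p$. The local integral is then positive.

At a nonsplit prime $T(\Q_p)$ is compact. So $\mc S_{L,\chi,p}$ is a nonzero subspace of $\mc S_{L,p}$, on which the functional is a multiple of $\phi\mapsto\langle\phi(x_p),\xi_p\rangle$. This is nonzero for some $x_p$ and $\xi_p$. If it were zero for $x_p=0$ and all $\xi_p$, then every function in $\mc S_{L,\chi,p}$ would vanish at $0$, the only zero of $h$. By \eqref{mixed} the Jacquet module would be zero. This is impossible for $p=2,3$, since $\om$ provides an Iwahori-fixed vector \cite{Bo}. The claim follows.

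By irreducibility, the resulting functional is nonzero on $g\phi_L$ for some $g\in\U(V)(\Q_S)$. Write $g=g_0g'$ with $g_0\in\U(V_0)(\Q_S)$ and $g'\in G(\Q_S)$. We absorb $g_0$ into $\xi$ and replace $\mc A$ by $g'\mc A$.
\end{proof}

Put $m_2=h(x_2)$ and $\mc A_0=\ker\lam_2$, a nonzero hyperplane in $\mc A$. Define the \emph{height} of $m\in\Q_S$ by
\begin{equation}
H(m)=\prod_{p\in S}\max(|m|_p,|m_2|_p).
\end{equation}
The set of $m\in\Q_S^\times$ for which some $c_{m,\chi}$ is nonzero on $\mc A_0$ is nonempty by Lemma \ref{coefficients}(3). It is bounded because the $\phi_L$ have compact support. On a bounded set $H$ takes only finitely many values above any positive number, so it attains a maximum $H_0$ on this set.

\begin{lem}\label{first}
There are $m_1\in\Q_S^\times$ and $\chi_1\neq\chi_2$ such that $c_{m_1,\chi_1}$ is nonzero on $\mc A_0$, $H(m_1)=H_0$, and
\begin{equation}\label{nocancel}
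|m_1+m_2|_p=\max(|m_1|_p,|m_2|_p)\quad\text{for all }p\in S.
\end{equation}
\end{lem}

\begin{proof}
Choose $(m,\chi)$ with $H(m)=H_0$ and $c_{m,\chi}$ nonzero on $\mc A_0$. We will take $(m_1,\chi_1)=(u_\sig m,\sig\chi)$ for a suitable $\sig\in\Aut(\C/E)$, which does not change the height. Since $m_2$ vanishes at $2$ and $3$, condition \eqref{nocancel} holds provided that $u_\sig$ avoids one particular residue class modulo each $p\geq5$ in $S$. Let $\Omega$ be the image of $\Aut(\C/E)$ in $\prod_{p\in S,\,p\geq5}\F_p^\times$, and let $\Omega^\circ$ be the subset avoiding these classes.

We claim that $\Omega^\circ$ is nonempty and lies in no coset of a proper subgroup of $\Omega$. For the latter, let $\eta=\prod\eta_p$ be a character that is constant on $\Omega^\circ$. Suppose first that $\Omega$ is the whole product. Then each $\eta_p$ is constant on $p-2>(p-1)/2$ elements, so it is trivial.

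Otherwise the discriminant of $E$ is prime to $6$, and $\Omega$ is the kernel of the product of the Legendre symbols at the primes dividing $d$. As $d\equiv3\pmod4$, one such prime $p_0$ is at least $7$. Each coset of the squares in $\F_{p_0}^\times$ has at least three elements, of which at most one is excluded. So any allowed values of the other coordinates extend to an element of $\Omega^\circ$, and $\eta_{p_0}$ is trivial on squares. Multiplying $\eta$ by the character defining $\Omega$ if necessary, we may assume that $\eta_{p_0}=1$. The other $\eta_p$ are then trivial as before. This proves the claim.

Now let $B=\ker c_{m,\chi}$, a proper subspace of $\mc A$. By \eqref{twist}, the remaining requirements fail exactly on the sets
\begin{equation}
Y_1=\{\sig:\sig B=\mc A_0\},\qquad Y_2=\{\sig:\sig\chi=\chi_2\}.
\end{equation}
Each is empty or a coset of a subgroup, and $1\notin Y_1$. Suppose that $Y_1\cup Y_2$ contains every $\sig$ lying over $\Omega^\circ$. For each such $\sig$ it then contains the whole coset $\sig\Aut(\C/\Q^{\rm ab})$. By Lemma \ref{galois}, $Y_2$ meets this coset in at most a coset of a subgroup of index at least three. Two cosets of proper subgroups can cover a group only if both have index two. Hence $Y_1\supset\sig\Aut(\C/\Q^{\rm ab})$.

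Thus $Y_1$ contains the full preimage of $\Omega^\circ$. By the claim, $Y_1=\Aut(\C/E)$, contradicting $1\notin Y_1$.
\end{proof}

By Lemma \ref{coefficients}(1), there are $L_1\in\mc L$, a point $x_1\in L_{1,S}$ with $h(x_1)=m_1$, and a functional $\lam_1=\lam_{x_1,\xi_1,\chi_1}$ that is nonzero on $\mc A_0$. Choose $\om_1,\om_2\in\mc A$ with
\begin{equation}\label{triangular}
\lam_1(\om_1)\neq0,\qquad\lam_2(\om_1)=0,\qquad\lam_2(\om_2)\neq0,
\end{equation}
and write $\om_i=\sum_L\theta_L(\phi_{i,L})$.

\subsection{The height inequality}

Let $W=L_1\oplus L_2$. For a one-dimensional $E$-subspace $M\subset W$, let $\pr_M$ be the orthogonal projection onto $M$.

\begin{lem}\label{height}
Let $y=y_1+y_2$, where $y_i\in L_{i,S}$ satisfies $h(y_i)=m_i$, and $y_{2,p}=0$ at every split prime. Suppose that $M\neq L_1,L_2$ and that $\pr_M$ preserves the lattice of $W$ outside $S$. Then $m'=h(\pr_My)$ is nonzero at every split prime, and $H(m')>H_0$.
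\end{lem}

\begin{proof}
Let $a$ be the trace of $\pr_M\pr_{L_1}$, so that $h(\pr_Mv)=a\,h(v)$ for $v\in L_1$. It is a rational number that is integral outside $S$. Since $W$ is positive definite and $M\neq L_1,L_2$, we have $0<a<1$. The product formula gives
\begin{equation}
\prod_{p\in S}|a|_p\geq1/a>1.
\end{equation}
Put $m=m_1+m_2$. By \eqref{nocancel}, $\prod_{p\in S}|m|_p=H_0$. So it suffices to show that
\begin{equation}\label{local}
|a\,m|_p\leq\max(|m'|_p,|m_2|_p)\quad\text{for all }p\in S.
\end{equation}

If $y_{2,p}=0$, then $m'=am\neq0$ at $p$ and \eqref{local} is clear. Otherwise $E_p$ is a field, and we work at $p$. Write $y_1=(m_1/m)y+w$. Then $w$ is orthogonal to $y$ and $h(w)=m_1m_2/m\neq0$. Computing the trace of $\pr_M$ in the basis $y,w$ gives $h(\pr_Mw)=h(w)(m-m')/m$. The ultrametric inequality on the line $M\otimes\Q_p$ now yields
\begin{equation}
|a\,m_1|_p=|h(\pr_My_1)|_p\leq\max\left(\left|\frac{m_1^2\,m'}{m^2}\right|_p,\ \left|\frac{m_1m_2(m-m')}{m^2}\right|_p\right).
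\end{equation}
Multiplying by $|m/m_1|_p$ and using $|m_1|_p,|m_2|_p\leq|m|_p$, we obtain \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Expand the identity $\om_1\wedge\om_2=0$ using \eqref{product}, and collect terms by the isometry class of $L\oplus L'$, using isometries that match lattices outside $S$. This puts us in the situation of Proposition \ref{relation} for $W=L_1\oplus L_2$. We apply it with $x=x_1+x_2$ and $\xi=\xi_1\otimes\xi_2$, which is allowed since $h(x)\in\Q_S^\times$ by \eqref{nocancel}. For $t=(t_1,t_2)$ in the diagonal torus $T(\Q_S)^2$ of $\U(W)$, the series \eqref{poincare} becomes
\begin{equation}\label{expanded}
P(t)=\sum_{L,L'\in\mc L}\ \sum_j\tau(j)\,\bigl\langle\bigl(j(\phi_{1,L}\otimes\phi_{2,L'})\bigr)(tx),\,t\xi\bigr\rangle,
\end{equation}
where $j$ runs over all isometries $L\oplus L'\to W$ matching the lattices outside $S$.

Group the terms according to $M=j(L)$. The line $M$ determines $L$ and $L'$, and it determines $j$ up to $T_S\times T_S$. Suppose that $M\neq L_1,L_2$, fix one such $j$, and write $j^{-1}(tx)=v+v'$ with $v\in L_S$ and $v'\in L'_S$. The sum over the first factor of $T_S\times T_S$ is a linear function of the vector
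\begin{equation}\label{inner}
\sum_{\gam\in T_S}\tau(\gam)(\gam\phi_{1,L})(v).
\end{equation}
By Lemma \ref{height}, $h(v)$ is nonzero at the split primes, so this sum is finite and locally constant in $v$. Moving $v$ slightly at any nonsplit prime where it is zero, we may assume that $h(v)\in\Q_S^\times$. This does not decrease the height, so $H(h(v))>H_0$ by the same lemma. Since $\om_1\in\mc A_0$, the definition of $H_0$ and Lemma \ref{coefficients}(2) show that \eqref{inner} vanishes.

Only $M=L_1$ and $M=L_2$ remain in \eqref{expanded}. Writing $A_i=A_{x_i,\xi_i}$, we obtain
\begin{equation}
P(t)=c\,A_1(t_1,\om_1)A_2(t_2,\om_2)+c'A_1(t_1,\om_2)A_2(t_2,\om_1)
\end{equation}
with constants $c,c'$ of modulus one. By \eqref{functional} and \eqref{triangular},
\begin{equation}
\int_{(T_S\backslash T(\Q_S))^2}P(t)\chi_1(t_1)\chi_2(t_2)\,dt=c\,\lam_1(\om_1)\lam_2(\om_2)\neq0.
\end{equation}
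On the other hand, $P$ is invariant under $(s,s^{-1})\in\SU(W)(\Q_S)$ for every $s\in T(\Q_S)$, by Proposition \ref{relation}. This forces $\chi_1=\chi_2$, contradicting Lemma \ref{first}. So the map $\varpi$ does not exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $2$ and $3$ split in $E$, so Theorem \ref{general} imposes no condition on the level. Let $\mf p$ be a prime above $2$. If $\mf p^{12}$ were principal, a generator would be an element of $\mc O_d\smallsetminus\Z$ of norm $2^{12}$. Every such element has norm at least $d/4>2^{12}$. So the exponent of the class group does not divide $12$, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
Suppose that such a lattice maps onto $F_2$. Then so does a neat congruence subgroup, and by Lemma \ref{pencil} the corresponding ball quotient has a nonconstant morphism to a curve of genus at least two. The $E$-rational subspaces of signature $(2,1)$ are dense among all subspaces of that signature, so the morphism is nonconstant on the totally geodesic surface defined by one of them. Every Hermitian space over $E$ of signature $(2,1)$ is similar to $V$. We thus obtain a nonconstant morphism from a congruence Picard modular surface to the curve. It extends to the toroidal compactification because the genus is positive, and this contradicts Theorem \ref{general}.
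\end{proof}

\end{document}
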